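# Jacobi polynomials with rational parameters are irreducible in all large degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let α, β > −1 be rational numbers, not both halves of odd integers. We prove that the Jacobi polynomial $P_n^{(\alpha,\beta)}$ is irreducible over ℚ for all large $n$, apart from the factor $x$ forced by symmetry. For Gegenbauer polynomials we also determine the Galois group.

## 1. Introduction

In 1890 Stieltjes asked whether the Legendre polynomials are irreducible over ℚ, apart from the factor $x$ in odd degree. The same question arises for every classical orthogonal family with fixed rational parameters. For Laguerre polynomials, Filaseta and Lam [FL] proved irreducibility in all large degrees. For Jacobi polynomials, the best results I know are the following.

- Deng [De] recently proved Stieltjes' conjecture, which is the case α = β = 0. Earlier work of Holt, Ille, Wahab and others covered special degrees; see [CH].
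- Nguyen-Dang [ND] proved the Mahlburg–Ono conjecture: for the four pairs $(\pm\frac13,\pm\frac12)$, the polynomial is irreducible with Galois group $S_n$. The same paper proves the Cullinan–Hajir conjecture on the Galois groups of Legendre polynomials.
- Cullinan, Hajir and Sell [CHS] treated a fixed degree, with the parameters varying in certain one-parameter families.

The first two results concern individual pairs (α, β). We prove the Jacobi analogue of the Filaseta–Lam theorem.

**Theorem 1.** *Let α, β > −1 be rational and not both in $\frac12+\mathbb Z$. For all $n\ge n_0(\alpha,\beta)$, the polynomial $P_n^{(\alpha,\beta)}(x)$ is irreducible over ℚ, unless α = β and $n$ is odd. In that case it is $x$ times an irreducible polynomial.*

**Theorem 2.** *Let $\lambda>-\frac12$ be rational and not an integer. For all large $n$, the Galois group of the Gegenbauer polynomial $C_n^{(\lambda)}$ over ℚ is $C_2\wr S_{\lfloor n/2\rfloor}$.*

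These results cover, for example, the Gauss–Lobatto and Gauss–Radau polynomials, the derivatives of any fixed order of the Legendre polynomials, and the zonal harmonics on every even-dimensional sphere.

Some exclusion is necessary, since the Chebyshev cases $\alpha,\beta=\pm\frac12$ are reducible infinitely often. The other pairs in $(\frac12+\mathbb Z)^2$ are not treated here. We do not compute $n_0$, whereas [De] and [ND] cover every degree in their families.

**Method.** One step of our proof resembles a device from Dunster's asymptotic analysis of Gegenbauer polynomials [Du]. From a solution and its companion he builds exact coefficient functions in which the singularities cancel. He estimates them on a circle away from the difficult point, and carries the estimate inside by Cauchy's formula. We use a similar argument at every $p$-adic place to find the size of $P_n'$ at a zero (§3). Deng's proof also uses an auxiliary polynomial, taken from the theory of Legendre functions.

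The product formula then shows that, at a zero of degree $o(n)$, the heights of $P_m'/P_m$ grow slowly as $m\to\infty$ (§§4–5). This part borrows ideas of Bombieri and Dwork from the theory of $G$-functions; see [DGS]. Slow growth and congruences force an algebraic relation (§6), by an argument modelled on work of Hall, Ruzsa and Perelli–Zannier [PZ] on pseudo-polynomials. That relation leaves only the trivial zero (§7).

## 2. Notation and classical facts

Fix α, β as in Theorem 1, with common denominator $D$. Constants may depend on α and β. Put
$$\sigma=\alpha+\beta,\quad q=t(1-t),\quad w=t^\alpha(1-t)^\beta,\quad y_n(t)=P_n^{(\alpha,\beta)}(1-2t).$$
From [Sz, Ch. IV],
$$y_n=\frac{(q^nw)^{(n)}}{n!\,w}=[s^n]\,(1+(1-t)s)^{n+\alpha}(1-ts)^{n+\beta},\tag{1}$$
$$y_n=\sum_{k=0}^n c_kt^k,\qquad c_k=\binom{n+\alpha}{n}\frac{(-n)_k(n+\sigma+1)_k}{k!\,(\alpha+1)_k},\tag{2}$$
$$(qwy_n')'+n(n+\sigma+1)wy_n=0.\tag{3}$$
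In particular, $y_n$ has $p$-integral coefficients for $p\nmid D$. Its zeros are simple and lie in (0,1). Consecutive polynomials have no common zero.

Darboux's formula [Sz, Thm. 8.21.8] says that for fixed $0<\theta<\pi$,
$$P_m^{(\alpha,\beta)}(\cos\theta)=\frac{k(\theta)}{\sqrt m}\bigl(\cos(m\theta+\varphi)+O(1/m)\bigr),\qquad \varphi=\frac{(\sigma+1)\theta}2-\frac{(2\alpha+1)\pi}4,\tag{4}$$
where $k(\theta)>0$.

At a zero ξ of $y_n$ we have
$$|q(\xi)y_n'(\xi)|\gg 1/n.\tag{5}$$
Indeed, the Gauss quadrature weight at ξ is $\asymp 1/(q(\xi)y_n'(\xi)^2)$ by [Sz, (15.3.1)], and the weights are positive with constant sum. By (2), the reciprocals of the zeros sum to $O(n^2)$. Thus $\xi\gg n^{-2}$, and symmetrically $1-\xi\gg n^{-2}$. This gives (5).

Absolute values $|\cdot|_v$ on a number field $K$ extend the usual ones on ℚ. Every sum $\sum_v$ carries the weights $[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The height of a nonzero vector is $h(Y)=\sum_v\log\|Y\|_v$, with the maximum norm, and $h(a)=h((1,a))$ for $a\in K$. For algebraic $\xi\ne0,1$, define
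$$Y_m(\xi)=\bigl(y_m(\xi),\,q(\xi)y_m'(\xi)\bigr)\neq0,\qquad \gamma(\xi)=\limsup_{m\to\infty}\frac{h(Y_m(\xi))}{m}.$$

We use the prime number theorem in arithmetic progressions freely. We also need the bound
$$\Bigl|\binom an\Bigr|_p\ge\frac1{Da}\qquad(a\in\tfrac1D\mathbb Z,\ a>n-1\ge0).\tag{6}$$
If $a\notin\mathbb Z_p$, the left side is at least 1. Otherwise (6) follows from $v_p\binom an\le\max_{i<n}v_p(a-i)$. For integers $a$ one can take $D=1$.

## 3. The $p$-adic size of the derivative at a zero

Fix any prime $p$ and $\xi\in\mathbb C_p\setminus\{0,1\}$. Put $s=t-\xi$ and $|\sum f_ks^k|_r=\sup_k|f_k|r^k$. This norm is multiplicative.

Let $\rho_0=\min(|\xi|,|1-\xi|)$. Let ρ be the smaller of $\rho_0$ and the radius of convergence of
$$w_\xi(s)=(1+s/\xi)^\alpha(1-s/(1-\xi))^\beta .$$
On $|s|<\rho$, the function $w_\xi$ is invertible and has absolute value 1, because this is true of $w_\xi^D$. Define
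$$M=M_p(\xi)=|q(\xi)|/\rho .$$
Then $M\ge\max(1,|\xi|)$, with equality when $\rho=\rho_0$. In particular, equality holds when $p\nmid D$.

**Lemma 3.**

(a) *For all $m$, $\|Y_m(\xi)\|\le M^{m+1}$.*

(b) *There is $n_1$, independent of $p$ and ξ, such that $\|Y_n(\xi)\|\ge n^{-4}M^{n+1}$ whenever $n\ge n_1$ and $y_n(\xi)=0$.*

*Proof.* Put $V=(q/q(\xi))^nw_\xi=\sum V_ks^k$. By (1), for $r<\rho$,
$$|y_n|_r=|q(\xi)|^n\,|V^{(n)}/n!|_r\le |q(\xi)|^nr^{-n}.\tag{7}$$
Hence $|y_n|_\rho\le M^n$, which gives (a). We prove (b) in two steps, writing $y=y_n$.

*Step 1: $|y|_\rho\gg M^n/n$.*

Suppose first that $\rho=\rho_0$. If $|\xi|>1$, then $M=\rho$, and we apply (6) to the leading coefficient $\pm\binom{2n+\sigma}n$. If $|\xi|\le1$, then $M=1$ and the disc $|s|\le\rho$ contains $t=0$ or $t=1$. We apply (6) to $y(0)=\binom{n+\alpha}n$ or $y(1)=\pm\binom{n+\beta}n$.

Now suppose that $\rho<\rho_0$, and put $\eta=|y|_\rho/M^n$. The equality in (7), together with $|\binom kn|\ge1/k$, gives $|V_k|\rho^k\le k\eta$ for $k\ge n$. Let $T=\sum_{k<n}V_ks^k$ and $r=\rho e^{-1/n}$. Then $|V-T|_r\le n\eta$. Since $|T|_r\le|V|_r=1$, also
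$$|T^D-V^D|_r\le n\eta .$$

The function $T^D-V^D$ is a polynomial, of degree at most $3Dn$ for large $n$. Choose $r'$ with $\rho<r'<\min(\rho_0,\rho e^{1/n})$. Then $E=T^D/V^D-1$ is analytic on $|s|\le r'$, and $|E|_{r'}\le e^{6D}n\eta$.

We have $|\binom{-1/D}k|\le(2D)^k$. So if $e^{6D}n\eta<1/(2D)$, the series $V=T(1+E)^{-1/D}$ converges on $|s|\le r'$. Then $w_\xi$ converges there too, contrary to the definition of ρ. Hence $\eta\gg1/n$.

*Step 2: $\rho|y'(\xi)|\gg|y|_\rho/n^2$.*

Put $W=q(\xi)/(qw_\xi)$, so that $y\int W/y^2$ is a companion solution of (3). At each zero of $y$ in $|s|<\rho$, equation (3) gives $y''/y'=W'/W$. Therefore $W/y^2$ has zero residue there.

Divide $(\log\rho-1/n,\log\rho)$ into $n$ equal intervals. The interior of one of them contains no number $\log|\xi'-\xi|$ with $y(\xi')=0$. Write this interval as $(\log r-\delta,\log r+\delta)$, where $\delta=1/(2n^2)$. Let $\xi_i$ be the zeros of $y$ in $|s|<r$, and define
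$$\Phi=\sum_i\frac{W(\xi_i)}{y'(\xi_i)^2\,(t-\xi_i)},\qquad B=y\Phi .$$
The poles cancel in $B$. Thus $B$ is a polynomial, and $B(\xi)=1/y'(\xi)$.

The function $W/y^2+\Phi'$ is analytic on $|s|<re^\delta$. So on the zero-free annulus, $-\Phi'$ is the negative part of the Laurent series of $W/y^2$. Write $\Phi=\sum_{k\ge1}\phi_ks^{-k}$ there, and put $r_1=re^{-\delta}$. Cauchy's inequality, on circles whose radii decrease to $r_1$, gives
$$|\phi_k|\le k\,r_1^{k+1}|y|_{r_1}^{-2}.$$
Since $\deg y=n$, we have $|y|_{r_1}\ge e^{-1}|y|_\rho$. Also $ke^{-k\delta}\le1/\delta$. It follows that $|\Phi|_r\le 2e^2n^2\rho\,|y|_\rho^{-2}$. Passing from the circle to its centre,
$$|y'(\xi)|^{-1}=|B(\xi)|\le|y|_r|\Phi|_r\le 2e^2n^2\rho/|y|_\rho .$$

The two steps give $|q(\xi)y'(\xi)|=M\rho|y'(\xi)|\gg n^{-3}M^{n+1}$, uniformly in $p$ and ξ. ∎

## 4. Large primes

We cannot afford the loss $n^{-4}$ at every prime of size about $n$. At these primes we compute the norm exactly.

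**Lemma 4.** *Let $f\in\mathbb Z_p[t]$ have nonzero reduction and satisfy a hypergeometric equation with $p$-integral parameters. Let $|\xi|=|1-\xi|=1$, and let μ be the order of vanishing of $\bar f$ at $\bar\xi$. Then*
$$\max(|f(\xi)|,|f'(\xi)|)\ge|\mu!|.$$
*In particular, if $\mu<p$, the maximum is 1 and $\mu\le1$.*

*Proof.* By the differential equation, every derivative of $f$ at ξ is an integral linear combination of $f(\xi)$ and $f'(\xi)$. On the other hand, $f^{(\mu)}(\xi)/\mu!$ is a unit. ∎

Fix $0<\varepsilon<1$. In the rest of this section, $n$ is large in terms of ε, and $p>\varepsilon n$.

For $a\in\frac1D\mathbb Z$, let $j(a)\in\{0,\dots,p-1\}$ be congruent to $-a$ modulo $p$. Put $a^*=(a+j(a))/p\in\frac1D\mathbb Z$; this is Dwork's dash operation. Wilson's theorem gives $(a)_p\in-pa^*(1+p\mathbb Z_p)$.

Let $(a_1,a_2,a_3)=(-n,\,n+\sigma+1,\,\alpha+1)$. For $0\le i\le\min(n,p-1)$, define
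$$G_i(T)={}_2F_1\bigl((a_1+i)^*,(a_2+i)^*;(a_3+i)^*;T\bigr).$$
The first parameter is a nonpositive integer and the other two are positive. All three lie in $\frac1D\mathbb Z$ and are $O(1/\varepsilon)$. Thus every $G_i$ belongs to a **finite** set $\mathcal G_\varepsilon\subset\mathbb Q[T]$ that is independent of $n$ and $p$. Its members have constant term 1, and are $p$-integral for large $n$.

By (2) and the formula for $(a)_p$,
$$c_{i+kp}\in c_i\cdot[T^k]G_i\cdot(1+p\mathbb Z_p).$$
Let $b=b(n,p)$ be the minimum of $v_p(c_i)$ for $0\le i\le\min(n,p-1)$, and let $I$ be the set of indices attaining it. Then
$$p^{-b}y_n(t)\equiv\sum_{i\in I}p^{-b}c_i\,t^iG_i(t^p)\not\equiv0\pmod p.\tag{8}$$

**Lemma 5.** *Let $\xi\in\overline{\mathbb Q}_p$ satisfy $|\xi|=|1-\xi|=1$.*

(a) *If $|G_i(\xi)|=1$ for some $i\in I$, then $\|Y_n(\xi)\|=p^{-b}$.*

(b) *If ξ is unramified and $G_i(\xi)=0$ for all $i\in I$, then $\|Y_n(\xi)\|=p^{-b-1}$.*

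*Proof.* Let μ be the order of the reduction (8) at $\bar\xi$. The powers $1,t,\dots,t^{p-1}$ form a basis of $\overline{\mathbb F}_p[t]$ over $\overline{\mathbb F}_p[t^p]$. So $\mu\ge kp$ exactly when every $\bar G_i$ with $i\in I$ vanishes to order at least $k$ at $\bar\xi^p$, or equivalently at $\bar\xi$.

In case (a), $\mu<p$, and Lemma 4 applies. In case (b), Lemma 4 shows that $\bar\xi$ is a simple zero of each $\bar G_i$ with $i\in I$. Thus $p\le\mu<2p$. Lemma 4 now gives $p^{-1}\le\|p^{-b}Y_n(\xi)\|<1$. Since ξ is unramified, this norm equals $p^{-1}$. ∎

For algebraic ξ, let $e_\xi(n,p)=1$ if $G_i(\xi)=0$ for all $i\in I$, and let $e_\xi(n,p)=0$ otherwise.

**Lemma 6.** *The following limits exist and are finite:*
$$\kappa_\varepsilon=\lim_{n\to\infty}\frac1n\sum_{p>\varepsilon n}b(n,p)\log p,\qquad \kappa_\varepsilon(\xi)=\lim_{n\to\infty}\frac1n\sum_{p>\varepsilon n}\bigl(b(n,p)+e_\xi(n,p)\bigr)\log p .$$

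*Proof.* For a suitable constant $C$ and all $p>Cn$, the coefficient $c_0$ is a unit and $G_0=1$. Hence $b=e_\xi=0$ there.

Let $\varepsilon n<p\le Cn$, with $p$ in a fixed class modulo $D$. No factor of a Pochhammer symbol occurring in (2) is divisible by $p^2$. For these symbols we therefore have $v_p((a)_k)=(a+k)^*-a^*$. Moreover, for $0\le i<p$, the number $(a+i)^*$ equals $a^*$ if $i\le j(a)$, and $a^*+1$ otherwise.

It follows that the set of pairs $(v_p(c_i),G_i)$ is determined by:

- the five numbers $a_1^*,\ a_2^*,\ a_3^*,\ (n+1)^*,\ (n+\alpha+1)^*$;
- the order relations among $j(a_1),\ j(a_2),\ j(a_3),\ n,\ p-1$.

Each of these five numbers $a^*$ is bounded and lies in a fixed class modulo ℤ. Within that class it is determined by $a\le pa^*<a+p$. Also $j(a)=pa^*-a$. So $b$ and $e_\xi$ depend only on the signs of finitely many fixed affine forms in $(n,p)$.

Apart from $O_\varepsilon(1)$ primes, $b$ and $e_\xi$ are thus given by fixed step functions of $p/n$. They are bounded at all the primes considered. The prime number theorem in progressions gives the limits. ∎

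## 5. Zeros of small degree

**Proposition 7.** *Let $n\to\infty$ through some sequence, and let $\xi_n$ be a zero of $y_n$ of degree $d_n=o(n)$ over ℚ. Then $\gamma(\xi_n)\to0$.*

*Proof.* By passing to subsequences, we may assume that $\xi_n$ is either constant or takes each value only finitely often. Fix ε. For any zero ξ of any $y_n$, work in $K=\mathbb Q(\xi)$ and put
$$H(\xi)=\sum_{v\nmid\infty}\log M_v(\xi).$$
All conjugates of ξ lie in (0,1), so $H(\xi)\ge h(\xi)$.

*Upper bound.* Fix such a ξ and let $m\to\infty$. At infinite places, $\|Y_m(\xi)\|_v\le m^{O(1)}$. This follows from (4), since $y_m'$ is $-(m+\sigma+1)$ times a Jacobi polynomial with parameters $\alpha+1,\beta+1$. Above primes $p\le\varepsilon m$ we use Lemma 3(a).

For large $m$, every place above a prime $p>\varepsilon m$ is unramified. The numbers ξ, $1-\xi$ and all nonzero $G(\xi)$ with $G\in\mathcal G_\varepsilon$ are units there. By Lemma 5, at these places
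$$M_v=1,\qquad\|Y_m(\xi)\|_v=p^{-b(m,p)-e_\xi(m,p)}.\tag{9}$$
Summing over all places gives
$$\gamma(\xi)\le H(\xi)-\kappa_\varepsilon(\xi)\le H(\xi)-\kappa_\varepsilon.\tag{10}$$

*Lower bound.* Take $\xi=\xi_n$ and $H=H(\xi_n)$. The first coordinate of $Y_n(\xi)$ vanishes, so the product formula gives
$$\sum_v\log\|Y_n(\xi)\|_v=0 .$$
By (5), the infinite places contribute at least $-O(\log n)$. Above primes $p\le\varepsilon n$ we use Lemma 3(b). For large $n$, its factors $n^{-4}$ cost at most $4\pi(\varepsilon n)\log n\le5\varepsilon n$ in total.

If ξ is constant, (9) applies at the remaining places. We obtain $H\le\kappa_\varepsilon(\xi)+5\varepsilon$, and (10) gives $\gamma(\xi)\le5\varepsilon$.

Otherwise, for large $n$, we have $G(\xi_n)\ne0$ for all $G\in\mathcal G_\varepsilon$. Call a place above a prime $p>\varepsilon n$ *exceptional* if one of the numbers ξ, $1-\xi$, $G(\xi)$ is not a unit there. Each of these numbers $a$ satisfies
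$$\sum_v\bigl|\log|a|_v\bigr|=2h(a)\ll_\varepsilon H+1.$$
If $a$ is not a unit at $v\mid p$, then $|\log|a|_v|\ge(\log p)/d_n$. So the exceptional places have total weight $O_\varepsilon(d_n(H+1)/\log n)$.

Use Lemma 3(b) at the exceptional places and Lemma 5(a) at the others. Since $b\ge0$, this gives
$$0\ge(n+1)H-n\kappa_\varepsilon-5\varepsilon n-O_\varepsilon\bigl(d_n(H+1)\bigr)-o(n).$$
As $d_n=o(n)$, we get $\limsup H(\xi_n)\le\kappa_\varepsilon+5\varepsilon$. By (10), $\limsup\gamma(\xi_n)\le5\varepsilon$.

In both cases ε was arbitrary. ∎

## 6. A large factor and an algebraic relation

We now use the hypothesis that α and β are not both in $\frac12+\mathbb Z$. It allows us to choose $\nu=\pm1$, and numbers $\alpha'\equiv\nu\alpha$ and $\beta'\equiv\nu\beta\pmod{\mathbb Z}$, such that one of the following holds:

- **(I)** $\alpha',\beta'\le0$ and $\tau:=1+\alpha'+\beta'>0$. Put $J_0=(\tau/2,\tau)$.
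- **(II)** $0<\alpha'=-\beta'<\frac12$. Put $J_0=(\alpha',\frac12)$.

To see this, first take representatives in $(-1,0]$. If α or β is an integer, (I) holds. Otherwise the two sums $\alpha'+\beta'$ for $\nu=\pm1$ add up to $-2$, so (I) holds for one sign unless $\sigma\in\mathbb Z$. In the remaining case the hypothesis gives $2\alpha\notin\mathbb Z$, and (II) can be arranged.

In this section, $p\equiv\nu\pmod D$ is a large prime and $J\subset J_0$ is a fixed closed interval of positive length. The elements of $\alpha+\mathbb Z$ divisible by $p$ are those of $p(\alpha'+\mathbb Z)$. The same holds for β with $\beta'$, and for σ with $\alpha'+\beta'$.

**Lemma 8.** *The polynomial $y_n$ has an irreducible factor over ℚ of degree $n-o(n)$.*

*Proof.* Choose $p$ with $n/p\in J$. Then $p>n$.

In case (I), $(\alpha+1)_n$ is a $p$-adic unit, and $p\tau$ is the only factor of $(n+\sigma+1)_n$ divisible by $p$. By (2), the Newton polygon has an edge of height 1 and length $2n+\sigma+1-p\tau$.

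In case (II), $(n+\sigma+1)_n$ is a unit, and $p\alpha'$ is the only factor of $(\alpha+1)_n$ divisible by $p$. There is an edge of height 1 and length $p\alpha'-\alpha$.

An edge of height 1 gives an irreducible factor over $\mathbb Q_p$ whose degree is the length of the edge. Taking $J$ close to τ in case (I), or close to $\alpha'$ in case (II), makes the ratio of this length to $n$ as close to 1 as we wish. ∎

The next lemma is a form of the classical Schur congruence for Legendre polynomials. Put $g_a(t)=P_a^{(\alpha',\beta')}(1-2t)$.

**Lemma 9.** *If $r/p\in J$ and $a\ge0$, then*
$$y_{r+ap}(t)\equiv y_r(t)\,g_a(t^p)\pmod p,\qquad y_r\not\equiv0\pmod p.$$

*Proof.* By the choice of $J_0$, the integers $A=r+\alpha-p\alpha'$ and $B=r+\beta-p\beta'$ satisfy
$$0\le A,B<p,\qquad r\le A+B<r+p.$$
Modulo $p$, the generating series in (1) for $n=r+ap$ is
$$(1+(1-t)s)^A(1-ts)^B\cdot(1+(1-t^p)s^p)^{a+\alpha'}(1-t^ps^p)^{a+\beta'}.$$
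The product of the first two factors has degree less than $r+p$ in $s$. So only its $s^r$ term contributes to the coefficient of $s^{r+ap}$. That term has coefficient
$$\sum_k\binom A{r-k}\binom Bk(1-t)^{r-k}(-t)^k .$$
This is nonzero modulo $p$, because $A,B<p$, $A+B\ge r$, and the polynomials $(1-t)^{r-k}t^k$ are linearly independent. The case $a=0$ identifies it with $y_r$. ∎

**Proposition 10.** *There are $\delta>0$ and an integer $L$, depending only on α and β, with the following property. Let $\xi\neq0,1$ be algebraic with $\gamma(\xi)<\delta$. Then there is a nonzero polynomial $R(X;U_0,U_1)$ over $K=\mathbb Q(\xi)$, homogeneous of degree $L$ in $(U_0,U_1)$, such that $R(m;Y_m(\xi))=0$ for all $m\ge0$.*

*Proof.* Fix $J$. There is $\omega>0$ such that, for each $a\in\{1,2\}$ and all large $m$, the primes $p\equiv\nu\pmod D$ with $m/p\in a+J$ satisfy $\sum\log p\ge\omega m$. Choose $L\ge10$ with $3(\log L)/L\le\omega/8$, and put $\delta=\omega/(8L)$.

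From now on, implied constants may depend on ξ. Write $Y_m=Y_m(\xi)$. By hypothesis,
$$L\,h(Y_m)\le\omega m/8+O(1)\qquad(m\ge0).\tag{11}$$

Since $\alpha',\beta'>-1$, the polynomials $g_1$ and $g_2$ have no common zero. Fix $a\in\{1,2\}$ with $g_a(\xi)\ne0$, and let $\mathcal P_m$ be the corresponding set of primes.

Let $m$ be large, $p\in\mathcal P_m$, $v\mid p$ and $r=m-ap$. The numbers ξ, $1-\xi$ and $g_a(\xi^p)\equiv g_a(\xi)^p$ are units at $v$. Lemma 9, its derivative, and Lemma 4 applied to $y_r$ give
$$Y_m\equiv g_a(\xi^p)Y_r\pmod p,\qquad\|Y_m\|_v=\|Y_r\|_v=1.\tag{12}$$

Take $N$ large and put $S=\lceil2N/L\rceil\le3N/L$. For $m\ge N$, $0\le r\le m$ and $i\le S$,
$$\binom ri\le(em/S)^S\le L^{3m/L}\le e^{\omega m/8}.\tag{13}$$
We seek
$$R=\sum_{i=0}^S\sum_{j=0}^LR_{ij}\binom XiU_0^jU_1^{L-j}$$
with $R(r;Y_r)=0$ for $0\le r<N$. The number of unknowns is at least $2N$ and is $O(N)$.

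We use Siegel's lemma over $K$ [BG, §2.9] in the following form. A homogeneous linear system with $N'$ unknowns and at most $N'/2$ equations has a nonzero solution whose height is at most the largest height of a row plus $\log N'+O_K(1)$. By (11) and (13), we obtain $R\ne0$ whose coefficient vector satisfies
$$h(R)\le\omega N/4+O(\log N).$$

Suppose that $m\ge N$ is the least integer with $\Delta=R(m;Y_m)\ne0$. Every $p\in\mathcal P_m$ satisfies $p>m/3>S$. Hence $\binom mi\equiv\binom ri\pmod p$ for $i\le S$, where $r=m-ap$. Since $R(r;Y_r)=0$, (12) gives
$$|\Delta|_v\le p^{-1}\|R\|_v\|Y_m\|_v^L\qquad(v\mid p).$$
At the other finite places, the same bound holds without the factor $p^{-1}$. At the infinite places, (13) gives it with $O(m)e^{\omega m/8}$ in place of $p^{-1}$. The product formula yields
$$0\le h(R)+L\,h(Y_m)+\frac{\omega m}8-\omega m+O(\log m)\le-\frac{\omega m}2+O(\log m).$$
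This is impossible if $N$ was chosen large enough. ∎

## 7. Proof of Theorem 1

Call a zero ξ *trivial* if α = β and $\xi=\frac12$. Suppose the theorem fails. By Lemma 8, infinitely many $y_n$ then have a nontrivial zero $\xi_n$ of degree $o(n)$. By Propositions 7 and 10, for large $n$ each $\xi=\xi_n$ satisfies a relation of the same degree $L$.

Write $x=1-2\xi=\cos\theta$ with $0<\theta<\pi$, and $P_m=P_m^{(\alpha,\beta)}(x)$. By [Sz, (4.5.7)],
$$(2m+\sigma+2)(1-x^2)P_m'=(m+\sigma+1)\bigl[((2m+\sigma+2)x+\alpha-\beta)P_m-2(m+1)P_{m+1}\bigr].$$
So the relation can be rewritten as
$$\tilde R(m;P_m,P_{m+1})=0\quad\text{for all large }m,\tag{14}$$
where $\tilde R$ is a nonzero polynomial, homogeneous of degree $L$ in its last two variables.

**Step 1: only finitely many ξ occur.** The leading coefficient of $\tilde R$ in $X$ is a nonzero binary form of degree $L$. By (4) and (14), it vanishes at $(\cos\psi,\cos(\psi+\theta))$ for every limit point ψ of the sequence $m\theta+\varphi$ modulo π. Distinct ψ modulo π give distinct projective points. So there are at most $L$ limit points, and θ/π is rational with denominator at most $L$.

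Consequently, one fixed nontrivial ξ satisfies (14) and has an infinite zero set $Z=\{n:P_n=0\}$.

**Step 2: $Z$ is eventually invariant under a shift.** The three-term recurrence has the form
$$(P_m,P_{m+1})^{\mathsf T}=T(m)(P_{m-1},P_m)^{\mathsf T},\qquad T(X)\in GL_2(K(X)).$$
Put $u_j(X)=T(X)\cdots T(X-j+1)(0,1)^{\mathsf T}$ for $j\ge0$. For large $n\in Z$, the vector $(P_{n+j},P_{n+j+1})^{\mathsf T}$ is a nonzero multiple of $u_j(n+j)$. Hence the rational function $\tilde R(X;u_j(X))$ has infinitely many zeros, and vanishes identically.

A nonzero binary form of degree $L$ over $K(X)$ has at most $L$ projective zeros. So $u_i$ and $u_{i+k}$ are proportional for some $i\ge0$ and $k\ge1$. Cancelling their first $i$ matrices shows that the first coordinate of $u_k$ is identically zero. Therefore $n+k\in Z$ for every large $n\in Z$. Necessarily $k\ge2$.

**Step 3: ξ is trivial.** The symmetric tridiagonal matrix of the orthonormal Jacobi recurrence has diagonal entries
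$$\frac{\beta^2-\alpha^2}{(2m+\sigma)(2m+\sigma+2)}=\frac{\beta^2-\alpha^2}{4m^2}+O(m^{-3})$$
and off-diagonal entries
$$\left(\frac{4m(m+\alpha)(m+\beta)(m+\sigma)}{(2m+\sigma)^2((2m+\sigma)^2-1)}\right)^{1/2}=\frac12\left(1+\frac{1-2\alpha^2-2\beta^2}{8m^2}\right)+O(m^{-3}).$$
If $n$ and $n+k$ lie in $Z$, then $x$ is an eigenvalue of the block with indices $n+1,\dots,n+k-1$. So for some fixed $j$ and infinitely many $n$,
$$x=\left(1+\frac{1-2\alpha^2-2\beta^2}{8n^2}\right)\cos\frac{\pi j}k+\frac{\beta^2-\alpha^2}{4n^2}+O(n^{-3}).$$
It follows that $x=\cos(\pi j/k)$ and
$$(1-2\alpha^2-2\beta^2)\,x=2(\alpha^2-\beta^2).\tag{15}$$

If $1-2\alpha^2-2\beta^2=0$, then $\alpha^2=\beta^2=\frac14$, which is excluded. So $x$ is rational. As $2x$ is an algebraic integer, $x\in\{0,\pm\frac12\}$.

Since θ/π is rational, (4) also shows that
$$n\theta+\varphi\in\tfrac\pi2+\pi\mathbb Z\quad\text{for large }n\in Z.\tag{16}$$

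Suppose $x=0$. Then (15) gives $\beta=\pm\alpha$, and (16) gives $\beta-\alpha\in2\mathbb Z$. Since α, β > −1, this forces α = β. Thus ξ is trivial, a contradiction.

Suppose $x=\frac12$. Then (15) gives $4\beta^2=12\alpha^2-2$, and (16) shows that $c=2\beta-4\alpha$ is an odd integer. Hence the rational number $A=2\alpha$ satisfies
$$A^2+4cA+c^2+2=0.$$
So $A$ is an odd integer, and $2\beta=2A+c$ is odd too. This is excluded.

The case $x=-\frac12$ follows by exchanging α and β. Theorem 1 is proved. ∎

## 8. Proof of Theorem 2

Put $\alpha=\beta=\lambda-\frac12$ and $m=\lfloor n/2\rfloor$, and let $E\ge2$ be the denominator of λ. The nonzero roots of
$$C_n^{(\lambda)}(x)=\sum_{k=0}^m\frac{(-1)^k(\lambda)_{n-k}}{k!\,(n-2k)!}(2x)^{n-2k}\tag{17}$$
form pairs $\pm x_1,\dots,\pm x_m$. So the Galois group Γ lies in $C_2\wr S_m$. By Theorem 1, its image $\bar\Gamma\subset S_m$ is transitive for large $n$. Let χ be the sign character by which $C_2\wr S_m$ acts on the product $x_1\cdots x_m$. As in [CH], we obtain elements of Γ from tame inertia.

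**Type A.** Let $m/4\le\ell\le0.9m$, and suppose $p=E(\lambda+n-\ell)$ is prime. Then $p>n$. The coefficients in (17) have valuation 1 for $k<\ell$, and valuation 0 otherwise. Thus $2\ell$ roots belong to one totally and tamely ramified factor over $\mathbb Q_p$.

The value $C_n^{(\lambda)}(1)=(2\lambda)_n/n!$ is a unit. Indeed, $p$ divides $2\lambda+i$ only for $i\equiv2(n-\ell)\pmod p$, and
$$2(n-\ell)-p<0,\qquad 2(n-\ell)\ge n.$$
By Lemma 4, the remaining roots are simple modulo $p$, hence unramified. So Γ contains a $2\ell$-cycle. It induces an ℓ-cycle on the pairs and has $\chi=-1$.

**Type B, for odd $E$.** Let $0.8m\le\ell\le0.9m$, and suppose $p=2E(\alpha+\ell)$ is prime. The multiples of $p$ in $\lambda+\mathbb Z$ form the set $p(\frac12+\frac1{2E}+\mathbb Z)$, which misses $[\lambda,\lambda+n]$. So all the coefficients in (17) are units.

Up to a constant, the polynomial equals
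$$x^{n-2m}\,{}_2F_1(-m,\,n-m+\lambda;\,\alpha+1;\,1-x^2).$$
In the variable $1-x^2$, the hypergeometric factor has a Newton edge of height 1 and length ℓ. Its other roots reduce to neither 0 nor 1, and so are simple modulo $p$ by Lemma 4. Hence an inertia element induces an ℓ-cycle on the pairs. It has $\chi=1$, because $(x_1\cdots x_m)^2$ is a rational $p$-adic unit.

**Primitivity.** Consider all cycles with $0.8m\le\ell\le0.9m$, of type A if $E$ is even and of type B if $E$ is odd. The corresponding primes are all the primes of one reduced class modulo an even number $Q\in\{E,2E\}$, in an interval whose length and endpoints are $\asymp n$. Changing $p$ by $Q$ changes ℓ by ±1.

There are $\gg n/\log n$ such primes, so two of the lengths ℓ differ by $O(\log n)$. For every prime $r=O(\log n)$ we have $\phi(Qr)\ge2\phi(Q)$, where ϕ is Euler's function. By the Siegel–Walfisz theorem, our primes do not all lie in one class modulo $Qr$. Hence the lengths ℓ have greatest common divisor 1, and both parities occur.

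In a transitive imprimitive group of degree $m$, the support of a cycle of length greater than $m/2$ is a union of blocks. The block size would therefore divide every ℓ. So $\bar\Gamma$ is primitive.

Type A also supplies a cycle of length between $m/4$ and $m/3$. By Marggraff's theorem [Wi, Thm. 13.5], a primitive group of degree $m$ containing a nontrivial cycle of length less than $m/2$ contains $A_m$. Thus $\bar\Gamma\supseteq A_m$.

**Signs.** The ℓ-th power of a type A element changes exactly ℓ signs, where $0<\ell<m$. Multiplying it by its conjugate under a suitable 3-cycle of the pairs gives an element that changes exactly two signs. Hence Γ contains the group $N$ of all even sign changes.

We have $(C_2\wr S_m)/N\cong C_2\times S_m$. Taking commutators shows that $\Gamma/N$ contains $1\times A_m$. It remains to show that $(\chi,\operatorname{sgn})$ maps Γ onto $\{\pm1\}^2$, where sgn is the sign on $S_m$. For even $E$, use type A elements with ℓ of both parities. For odd $E$, use any type A element and a type B element with ℓ even. Thus $\Gamma=C_2\wr S_m$. ∎
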